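# Local spanners from grids and bridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashur and Har-Peled showed that $n$ planar points of spread $\Phi$ have a graph with $O(\varepsilon^{-2}n\log\Phi)$ edges that is a $(1+\varepsilon)$-spanner inside every homothet of a given convex body. We give a short proof with the same size and construction time. It uses neither a well-separated pair decomposition nor the connectivity of restricted Delaunay graphs. The size bound needs only Euler's formula and holds without general position.

## 1. The theorem

Let $C\subset\mathbb R^2$ be compact and convex, with the origin in its interior. A *homothet* is a set $c+\lambda C$ with $\lambda>0$, and $c$ is its *centre*. (If $C$ is a segment, the problem is trivial: join consecutive points on each line parallel to it.)

A graph $G$ on a finite set $P$, with Euclidean edge lengths, is a *$C$-local $t$-spanner* if, for every homothet $H$ and all $p,q\in P\cap H$, it has a path from $p$ to $q$ inside $H$ of length at most $t|pq|$.

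The *spread* $\Phi$ of $P$ is the ratio of its largest to its smallest distance. In upper bounds, $\log\Phi$ means $1+\log_2\Phi$. As in [4], *general position* means that no three points are collinear and no four lie on the boundary of a homothet. Geometric primitives involving $C$ take constant time.

**Theorem.** *Let $P$ be a set of $n$ points in the plane with spread $\Phi$, and let $0<\varepsilon\le1$.*

*(a) $P$ has a $C$-local $(1+\varepsilon)$-spanner with $O(\varepsilon^{-2}n\log\Phi)$ edges. The implied constant does not depend on $C$.*

*(b) If $P$ is in general position, such a spanner can be computed in $O(\varepsilon^{-2}n\log\Phi\log n)$ time.*

### Previous work

Abam, de Berg, Farshi and Gudmundsson [1] treated halfplanes. Abam and Borouny [2] introduced local spanners and left the case of disks open. Ashur and Har-Peled [4, Theorem 3.6] proved the theorem above for points in general position. They also gave an $\Omega(n\log\Phi)$ lower bound for disks. I know of no later improvement or simpler proof.

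Their proof has five components:

1. a well-separated pair decomposition of small total weight, imported from [3];
2. the size and construction time of convex-distance Delaunay triangulations, imported from [7];
3. a two-stage shrinking lemma that puts two given points on the boundary of a homothet;
4. an induction, based on that lemma, showing that a Delaunay graph is connected inside each homothet;
5. an induction on distances that bounds the stretch.

### What is new

We keep the plan of [1, 4], which is to find a surviving edge between two small clusters and then apply induction 5. The rest is simplified.

- **Component 1 is removed.** We pair nearby cells of a grid, and the count is immediate.
- **Components 3 and 4 are removed.** Only one surviving edge is needed, and we find it directly.
- **Component 2 is needed only for the running time.** Part (a) uses no Delaunay theory and no general position assumption.

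All the geometry is in the following lemma. Given disjoint finite sets $A$ and $B$, call their points *sites*, and call a homothet *mixed* if it meets both sets. A *bridge set* is a set $E\subseteq A\times B$ such that every mixed homothet contains both points of some pair in $E$.

**Bridge lemma.** *Let $m=|A|+|B|$.*

*(a) There is a bridge set with at most $2m$ pairs.*

*(b) In general position, a bridge set with $O(m)$ pairs can be computed in $O(m\log m)$ time.*

The two parts have independent proofs. Section 2 and the proof of (b) already give the full theorem of [4]. The proof of (a) removes the last imported result, and general position, from the size bound.

Section 4 gives two supplements for disks. The construction time drops by a factor $\log n$, and the lower bound gains a factor $1/\varepsilon$.

**Credit.** Planar bridge sets are known from work on $\varepsilon$-nets and hitting sets [9, 10], and I do not claim the notion as new. Convex Delaunay graphs in degenerate position are treated in [5]. Drawing an edge as two segments through a witness is standard (see [6]), as is walking through a Voronoi diagram [8]. Pairing nearby grid cells is folklore.

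## 2. Proof of the theorem

**Construction.** Scale $P$ so that all its distances lie in $[1,\Phi]$. For each $r=1,2,4,\dots$ with $r\le\Phi$, partition the plane into a grid of half-open squares of side $\varepsilon r/9$. Each cell has diameter less than $\varepsilon r/6$. Call two distinct cells *near* if their distance is less than $2r$.

For every two near cells that both contain points of $P$, add to $G$ a bridge set for their two point sets.

**Size.** A cell is near $O(\varepsilon^{-2})$ others. So at each of the $O(\log\Phi)$ scales, the inputs to the bridge lemma have total size $O(\varepsilon^{-2}n)$. Hence $G$ has $O(\varepsilon^{-2}n\log\Phi)$ edges.

**Stretch.** Fix a homothet $H$. We use induction on $|pq|$ over pairs $p,q\in P\cap H$, the case $p=q$ being trivial.

Take the scale with $r\le|pq|<2r$. The cells of $p$ and $q$ are distinct and near. So $H$ contains an edge $ab$ of $G$, with $a$ in the cell of $p$ and $b$ in the cell of $q$. Both $|pa|$ and $|bq|$ are less than $\varepsilon|pq|/6$, so induction applies to these two pairs. Since $|ab|\le|pa|+|pq|+|bq|$, we obtain a path inside $H$ of length at most

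$$
|ab|+(1+\varepsilon)\bigl(|pa|+|bq|\bigr)
\le |pq|+(2+\varepsilon)\frac{\varepsilon}{3}|pq|
\le(1+\varepsilon)|pq|.
$$

**Time.** The smallest and largest distances are found in $O(n\log n)$ time [11]. At each scale, sort the points by cell, find the occupied near cells by binary search, and apply part (b) of the lemma. This takes $O(\varepsilon^{-2}n\log n)$ time per scale. No floor function is needed: grids anchored at one point of $P$ are nested, so points can be located from coarse to fine by comparisons. ∎

## 3. Proof of the bridge lemma

We use two immediate consequences of convexity.

**(F1)** Let $s$ lie in a homothet $H$, and let $x\ne s$ lie on the segment from the centre of $H$ to $s$. Scaling $H$ about $s$ gives a homothet that has centre $x$, contains $s$, and lies in $H$.

**(F2)** Of two distinct concentric homothets, one lies in the interior of the other.

### Part (a): minimal mixed homothets

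By compactness, every mixed homothet contains a smallest mixed homothet, which is then minimal under inclusion. A minimal mixed homothet $M$ has no site in its interior. Indeed, if, say, $a\in A$ were interior, we could shrink $M$ slightly about a point of $B\cap M$.

Order the sites arbitrarily. Assign to each minimal $M$ the pair consisting of the first point of $A\cap M$ and the first point of $B\cap M$. These pairs form a bridge set $E$. We show that the bipartite graph $E$ is planar, so that $|E|\le2m$ by Euler's formula.

For each pair $(a,b)\in E$, fix one $M$ to which it is assigned. Draw the edge as the two *spokes* $ca$ and $cb$, where $c$ is the centre of $M$. Apart from its end site, a spoke lies in the interior of $M$, so it contains no other site.

Suppose a spoke $cs$ of $M$ meets a spoke $c's'$ of $M'$ at a point $x$, where $s\ne s'$. Then $x$ is not a site. By (F1) there are homothets $K\subseteq M$ and $K'\subseteq M'$, both centred at $x$, with $s\in K$ and $s'\in K'$. Neither has a site in its interior, so $K=K'$ by (F2). Thus

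$$s,s'\in K\subseteq M\cap M'.$$

If $s$ and $s'$ were both in $A$, or both in $B$, each would precede the other. So $K$ is mixed, and minimality gives $M=K=M'$ and $x=c$. In other words, the two spokes are the halves of one edge, meeting at its bend.

Finally, spokes $cs$ and $c's$ of different edges meet only at $s$. Otherwise one contains the other, say $c\in c's$. Then the other spoke at $c$ also meets $c's$, which we have just excluded. So the drawing is plane. ∎

### Part (b): a walk through the centre

A site $s$ is *nearest* to $x$ if it minimises $\min\{\lambda\ge0:s\in x+\lambda C\}$. We use the same classical algorithm as [4].

> **Chew and Drysdale [7].** A Voronoi diagram of $m$ sites in general position, under a convex distance function, can be computed in $O(m\log m)$ time. It is a subdivision of the plane of complexity $O(m)$. Each face is labelled by a site that is nearest to every point of the closed face.

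At each vertex or edge of the diagram that borders both an $A$-labelled face and a $B$-labelled face, output one such pair of labels. This gives $O(m)$ pairs.

Let $H$ have centre $c$ and contain $p\in A$ and $q\in B$. Walk straight from $p$ to $c$, and then straight to $q$. At every point $x$ of the walk, all sites nearest to $x$ lie in $H$. This is clear at $p$ and $q$. Elsewhere, (F1) gives a homothet centred at $x$ that lies in $H$ and contains a site, and hence contains all nearest sites.

The walk starts in a closed $A$-face and ends in a closed $B$-face, so some point $x$ on it lies in closed faces of both kinds. The pair output at the vertex or edge containing $x$ consists of sites nearest to $x$. It therefore lies in $H$. ∎

This completes the proof of the theorem.

## 4. Two supplements for disks

### A faster construction

*For disks and points in general position, the spanner can be built in $O(\varepsilon^{-2}n\log\Phi)$ time.*

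Use nested grids. The parents of near cells are near or equal. So the occupied cells and their near pairs can be listed from coarse to fine in $O(\varepsilon^{-2}n)$ time per scale.

Euclidean Voronoi diagrams of two sets separated by a line can be merged in linear time [11]. Working from fine to coarse, obtain the diagram of each cell from those of its children by at most three merges. Obtain the diagram of each near pair by one merge, performed on copies. This also costs $O(\varepsilon^{-2}n)$ per scale.

The initial $O(n\log n)$ cost is absorbed, since $n=O(\Phi^2)$ by packing. ∎

### A stronger lower bound

We use the layout of [4, Lemma 3.10], a row of points facing a geometric progression. An explicit cubic curve replaces their iterative placement.

**Proposition.** *Let $0<\varepsilon\le1/2$, $n\ge2/\varepsilon$ and $\Phi\ge9n^2$. There are $n$ points of spread at most $\Phi$ on which every disk-local $(1+\varepsilon)$-spanner has $\Omega\bigl(n\min\{n,\varepsilon^{-1}\log\Phi\}\bigr)$ edges.*

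*Proof.* Put $h=\lfloor\min\{n/2,\ (\ln\Phi)/(4\varepsilon)\}\rfloor$, $k=n-h$ and $x_j=k(1+2\varepsilon)^j$. For a sufficiently small $\eta>0$, take

$$p_i=(-i,0)\quad(1\le i\le k),\qquad q_j=(x_j,\eta x_j^3)\quad(1\le j\le h).$$

All distances are at least $1$, since $k\ge1/\varepsilon$. They are at most $3x_h\le3n\sqrt\Phi\le\Phi$.

Let $D_{ij}$ be the disk tangent to the horizontal axis at $p_i$ and having $q_j$ on its boundary. Its diameter is

$$\frac{(x_j+i)^2}{\eta x_j^3}+\eta x_j^3 .$$

The function $(x+i)^2/x^3$ is strictly decreasing for $x>0$. So for small $\eta$ we have $D_{i1}\supsetneq\dots\supsetneq D_{ih}$, and the points in $D_{ij}$ are exactly $p_i,q_j,\dots,q_h$.

A simple path from $p_i$ to $q_j$ inside $D_{ij}$, other than the direct edge, must therefore visit some $q_l$ with $l>j$. Since $i\le x_j$, its length is at least

$$(i+x_l)+(x_l-x_j)\ge i+x_j+4\varepsilon x_j\ge(1+2\varepsilon)(i+x_j).$$

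For small $\eta$ this exceeds $(1+\varepsilon)|p_iq_j|$. So all $kh\ge nh/2$ edges $p_iq_j$ are required. ∎

A factor $1/\varepsilon$ remains between this lower bound and the upper bound.

## References

1. M. A. Abam, M. de Berg, M. Farshi and J. Gudmundsson. Region-fault tolerant geometric spanners. *Discrete Comput. Geom.* 41, 2009.
2. M. A. Abam and M. S. Borouny. Local geometric spanners. *Algorithmica* 83, 2021.
3. M. A. Abam and S. Har-Peled. New constructions of SSPDs and their applications. *Comput. Geom.* 45, 2012.
4. S. Ashur and S. Har-Peled. Local spanners revisited. *SWAT 2024*, LIPIcs 294, 2:1–2:15; arXiv:2201.01715. Numbering and comparisons refer to the arXiv version.
5. P. Bose, P. Carmi, S. Collette and M. Smid. On the stretch factor of convex Delaunay graphs. arXiv:0804.1041.
6. J. Cardinal and M. Korman. Coloring planar homothets and three-dimensional hypergraphs. arXiv:1101.0565.
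7. L. P. Chew and R. L. Drysdale. Voronoi diagrams based on convex distance functions. *SoCG 1985*.
8. D. P. Dobkin, S. J. Friedman and K. J. Supowit. Delaunay graphs are almost as good as complete graphs. *Discrete Comput. Geom.* 5, 1990.
9. N. H. Mustafa and S. Ray. Improved results on geometric hitting set problems. *Discrete Comput. Geom.* 44, 2010.
10. E. Pyrga and S. Ray. New existence proofs for ε-nets. *SoCG 2008*.
11. M. I. Shamos and D. Hoey. Closest-point problems. *FOCS 1975*.
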